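\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\torso}[1]{G\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}[1][Proof]{\begin{proof}[#1]}{\end{proof}}

\title{Excluding an apex-forest or a wheel: short proofs from Menger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liu and Yoo proved that tree-width at least $|V(H)|-1$ forces a minor isomorphic to $H$ whenever $H$ is an apex-forest.
The known proofs use either a double induction on partial tree-decompositions or the tree-width duality theorem.
We give a proof of about a page that needs neither, and whose only tool is Menger's theorem.
Its two lemmas also give a short proof of the bound of Liu and Yoo for wheels.
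\end{abstract}

\section{Introduction}

Robertson and Seymour \cite{RS} showed that excluding a planar graph $H$ as a minor bounds the tree-width.
Write $f(H)$ for the least integer such that tree-width at least $f(H)$ forces an $H$ minor.
A complete graph with one vertex fewer than $H$ shows that $f(H)\geq |V(H)|-1$, and equality holds for forests \cite{BRST,D95}.

An \emph{apex-forest} is a graph in which some vertex meets every cycle.
Leaf and Seymour \cite{LS} bounded $f(H)$ by roughly $\frac32|V(H)|$ for these graphs, and Liu and Yoo \cite{LY} found the exact value.
Our main purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{LY}]\label{thm:apexforest}
If $H$ is an apex-forest, then $H$ is a minor of every graph of tree-width at least $|V(H)|-1$. Consequently, $f(H)=|V(H)|-1$.
\end{theorem}

The proof in \cite{LY} builds partial tree-decompositions, called octopuses, by a double induction, and repairs them at each step by a further extremal choice.
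Claus, Joret, and Rambaud \cite[Appendix]{CJR} independently obtained a shorter proof by modifying the argument of Leaf and Seymour.
To our knowledge, theirs is the simplest proof so far.
The argument of Leaf and Seymour starts from a bramble of large order, so this route leaves the construction of tree-decompositions to the duality theorem of Seymour and Thomas \cite{ST}.

Our proof uses no octopuses and no duality theorem.
It consists of two lemmas and an induction that adds one vertex of a tree at a time.
The saving comes from the following observation.
To grow the tree, one only has to delete vertices from connected sets that are \emph{tight}, in a sense defined below.
For such a set, the linkage lemma that moves the tree inward also moves a tree-decomposition outward.
One use of Menger's theorem thus serves both purposes.
In particular, we never need the main step in the proof of the duality theorem, where two decompositions are uncrossed and glued to show that the chosen sets pairwise touch.

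The ingredients that we combine have earlier sources.
Growing a tree along nested cuts is the method of Diestel \cite{D95} and of Leaf and Seymour \cite{LS}, on which \cite{CJR} also builds.
The choice of a minimal upward-closed family is taken from Mazoit's proof of the duality theorem \cite{M}.
Moving a decomposition along disjoint paths appears in \cite{BD} and in \cite[Lemma 3.3]{LY}; the version for torsos that we prove within Lemma \ref{lem:split} is a case of the pulling lemma of Korhonen and Lokshtanov \cite{KL}.

The same two lemmas also shorten the proof of the second theorem of \cite{LY}.

\begin{theorem}[\cite{LY}]\label{thm:wheel}
If $H$ is a wheel, then $f(H)\leq \max\{\frac32|V(H)|-\frac92,\,|V(H)|-1\}$.
\end{theorem}

Here we keep two ideas from \cite{LY}: choosing a path that leaves a largest possible component, and counting the cycle vertices that this component misses.
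Tightness removes the recursive assembly of decompositions and the separate treatment of small wheels.

\section{Preliminaries}

Graphs are finite and simple.
A set $C$ of vertices of a graph $G$ is \emph{connected} if it is nonempty and $G[C]$ is connected.
We identify components with their vertex sets.
The \emph{neighbors} of $C$ are the vertices outside $C$ that are adjacent to a vertex of $C$, and $N(C)$ is the set of them.

A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that every edge of $G$ lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree.
The \emph{tree-width} of $G$ is less than $n$ if and only if $G$ has a tree-decomposition whose bags have size at most $n$.
We use the elementary facts that every clique lies in a bag and that taking minors does not increase tree-width.
We also use Menger's theorem: for vertex sets $U$ and $W$, either there are $j$ disjoint paths from $U$ to $W$, each meeting $U$ only in its first vertex, or some set of fewer than $j$ vertices meets every path from $U$ to $W$.
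A path may have just one vertex.
See \cite{Dbook} for all of these.

For $X\subseteq V(G)$, the \emph{torso} $\torso{X}$ is the graph on $X$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $X$.

A \emph{model} of a graph $J$ is a family of disjoint connected \emph{branch sets}, one for each vertex of $J$, such that adjacent vertices have branch sets joined by an edge.
A graph has a $J$ minor exactly when it has a model of $J$.
A connected set $C$ \emph{carries} $J$ if $G-C$ has a model of $J$ such that $N(C)$ consists of one vertex from each branch set.
In that case, taking $C$ as one more branch set gives a model of $J^+$, the graph formed by joining a new vertex to all vertices of $J$.

\section{Apex-forests}\label{sec:apex}

An apex-forest on $n+1\geq2$ vertices is a subgraph of $F^+$ for some tree $F$ on $n$ vertices, so our aim is to find a set that carries $F$.
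We first fix a family of connected sets in which to search.

Let $n\geq1$, and let $G$ be a graph of tree-width at least $n$.
Call $X\subseteq V(G)$ \emph{narrow} if $\torso{X}$ has tree-width less than $n$.
The empty set is narrow and $V(G)$ is not.
Hence the family of all connected sets is an example of a family $\HH$ of connected sets such that
\begin{enumerate}[label=(H\arabic*)]
\item for every narrow set $X$, some component of $G-X$ belongs to $\HH$, and
\item every connected superset of a member of $\HH$ belongs to $\HH$.
\end{enumerate}
Fix an inclusion-minimal family $\HH$ with these two properties, and call its members \emph{heavy}.
A heavy set $C$ is \emph{tight} if every heavy proper subset of $C$ has more neighbors than $C$.

\begin{lemma}\label{lem:paths}
Let $D\subseteq C$ be heavy sets.
If every heavy subset of $C$ has at least $j$ neighbors, then there are $j$ disjoint paths from $N(C)$ to $N(D)$, each lying in $C-D$ apart from its first vertex.
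\end{lemma}

\begin{proof}
Let $G'=G[(C-D)\cup N(C)]$.
If the paths do not exist, then by Menger's theorem some $Z\subseteq V(G')$ with $|Z|<j$ meets every path of $G'$ from $N(C)$ to $N(D)$.
The component $B$ of $G-Z$ containing $D$ is heavy by (H2) and has fewer than $j$ neighbors, so $B\not\subseteq C$.
Take a shortest path in $G[B]$ from $B-C$ to $D$.
Deleting its last vertex leaves a path of $G'$ from $N(C)$ to $N(D)$ that avoids $Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:split}
If $C$ is tight and $Y\subseteq C$ satisfies $|N(C)|+|Y|\leq n$, then some component of $G[C-Y]$ is heavy.
\end{lemma}

\begin{proof}
Let $D$ be a minimal heavy subset of $C$.
The family $\HH-\{D\}$ satisfies (H2), so it violates (H1).
Thus there is a narrow set $X$ such that $D$ is the only heavy component of $G-X$.
Put $X'=(X-C)\cup N(C)$.

We show that $\torso{X'}$ is a minor of $\torso{X}$.
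Lemma \ref{lem:paths} gives disjoint paths $P_x$, for $x\in N(C)$, where $P_x$ runs from $x$ through $C$ to $N(D)\subseteq X$.
For $x\in X'-N(C)$, let $P_x$ consist of $x$ alone.
The sets $V(P_x)\cap X$, for $x\in X'$, are nonempty, disjoint, and connected in $\torso{X}$.
If $xy$ is an edge of $\torso{X'}$, then $P_x$ and $P_y$ are joined by a path $R$ with no internal vertex in $X$.
Indeed, if $x,y\in N(C)$, take $R$ through $D$; otherwise take the path defining the edge $xy$, which avoids $C$ because it has at most one vertex in $N(C)$.
A shortest path in $P_x\cup R\cup P_y$ from $V(P_x)\cap X$ to $V(P_y)\cap X$ gives an edge of $\torso{X}$ between these sets.
So they form the required model.

Hence $\torso{X'}$ has a tree-decomposition with bags of size at most $n$.
Some bag contains the clique $N(C)$.
Attaching to it a leaf with bag $N(C)\cup Y$ shows that $X'\cup Y$ is narrow.
By (H1), $G-(X'\cup Y)$ has a heavy component $B$.
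If $B$ were disjoint from $C$, it would lie in a component of $G-X$ other than $D$, and that component would be heavy by (H2).
So $B$ meets $C$, and since it avoids $N(C)$, it is a component of $G[C-Y]$.
\end{proof}

Theorem \ref{thm:apexforest} is trivial when $|V(H)|=1$, and otherwise follows from the next statement.

\begin{theorem}
For every tree $F$ on $n$ vertices, every graph $G$ of tree-width at least $n$ has an $F^+$ minor.
\end{theorem}

\begin{proof}
Order the vertices of $F$ as $x_1,\dots,x_n$ so that each $x_{i+1}$ with $i\geq1$ has exactly one neighbor in $F_i=F[\{x_1,\dots,x_i\}]$.
We show by induction that for $0\leq i\leq n$, some tight set carries $F_i$.
The case $i=n$ is the theorem.
By (H1) with $X=\emptyset$, some component of $G$ is heavy.
It is tight and carries the empty graph $F_0$.

Let $C$ be a tight set carrying $F_i$, where $i<n$.
Choose $v\in C$ adjacent to the branch set of the neighbor of $x_{i+1}$ in $F_i$; if $i=0$, choose any $v\in C$.
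By Lemma \ref{lem:split}, $G[C-\{v\}]$ has a heavy component $D$.
As $C$ is tight, every heavy subset of $D$ has at least $i+1$ neighbors.
In particular $N(D)=N(C)\cup\{v\}$, so $D$ carries $F_{i+1}$, with $\{v\}$ as the new branch set.

Let $C'$ be minimal among the heavy subsets of $D$ with exactly $i+1$ neighbors.
Then $C'$ is tight.
Extending the branch sets along the $i+1$ paths from $N(D)$ to $N(C')$ given by Lemma \ref{lem:paths} shows that $C'$ carries $F_{i+1}$.
\end{proof}

\section{Wheels}

Let $Q_j$ be the cycle of length $j$ for $j\geq3$, and the complete graph on $j$ vertices for $0\leq j\leq2$.
A wheel on $k+1$ vertices is $Q_k^+$, so the next statement implies Theorem \ref{thm:wheel}.

\begin{theorem}
Let $k\geq3$ and $n=\max\{\lfloor 3k/2\rfloor-3,\,k\}$.
Every graph $G$ of tree-width at least $n$ has a $Q_k^+$ minor.
\end{theorem}

\begin{proof}
Suppose not, and define heavy sets as in Section \ref{sec:apex}.
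Call a connected set \emph{ringed} if it carries some $Q_j$.
A ringed set has at most $k-1$ neighbors.
To show that $D$ is ringed, it is enough to find a model of some $Q_j$ in $G-D$ that covers $N(D)$ with at most one vertex of $N(D)$ in each branch set, since the other branch sets can be merged into adjacent ones.

A heavy component of $G$ is ringed, so there is a minimal set $C$ that is both heavy and ringed.
Put $S=N(C)$.

\begin{claim}\label{cl:tight}
The set $C$ is tight, and $|S|\geq2$.
For every $v\in C$, some component $D$ of $G[C-\{v\}]$ has $N(D)=S\cup\{v\}$.
\end{claim}

\begin{subproof}
If $C$ is not tight, choose a heavy proper subset $D$ with the fewest neighbors.
Extending branch sets along $|N(D)|$ paths from Lemma \ref{lem:paths} shows that $D$ is ringed, contrary to the choice of $C$.
So $C$ is tight.
Since $|S|<n$, Lemma \ref{lem:split} gives a heavy component of $G[C-\{v\}]$, and by tightness its set of neighbors is $S\cup\{v\}$.
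If $|S|\leq1$, choose $v$ adjacent to the vertex of $S$, if there is one.
Then this component is ringed, again a contradiction.
\end{subproof}

The model of $Q_{|S|}$ orders $S$ cyclically.
A \emph{link} is a path between two consecutive vertices of $S$ whose interior is a nonempty subset of $C$.
Inserting the internal vertices of a link into the model, as single-vertex branch sets, gives a model of a cycle.
Therefore:
\begin{itemize}
\item[$(*)$] If a connected set $D\subseteq C$ avoids a link $P$ and $N(D)\subseteq S\cup V(P)$, then $D$ is ringed, and hence not heavy.
\end{itemize}

By Claim \ref{cl:tight}, some link avoids a vertex of $C$.
Choose a link $P$ and a component $M$ of $G[C-V(P)]$ with $|M|$ maximum.
Let $x$ and $y$ be the ends of $P$, and let $A=N(M)\cap C$, a nonempty subset of $V(P)$.
By $(*)$, $|N(M)|\leq k-1$.
A link that avoids $M$ and a vertex of $A$ would contradict the maximality of $M$.
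Therefore:
\begin{itemize}
\item[$(**)$] Every connected subset of $C-M$ that has two consecutive vertices of $S$ as neighbors contains $A$.
\end{itemize}

\begin{claim}\label{cl:count}
We have $x,y\in N(M)$ and $|S|+|A|\leq n$.
\end{claim}

\begin{subproof}
Say that $s\in S$ \emph{sees} $a\in A$ if some path from $s$ to $a$ has its interior in $C-(M\cup A)$.
Each of $x$ and $y$ sees a vertex of $A$ along $P$.
Let $L=S-N(M)$ and $s\in L$.

For any $a\in A$, Claim \ref{cl:tight} gives a component of $G[C-\{a\}]$ adjacent to every vertex of $S$.
By $(**)$, it meets $M$.
Following a path from $s$ to $M$ through this component, we find that $s$ sees a vertex of $A-\{a\}$.
As $a$ was arbitrary, $s$ sees at least two vertices.

Suppose that a vertex $t$ consecutive with $s$ sees some $b\in A$.
If $s$ sees $a$, then by $(**)$ the subpath of $P$ between $a$ and $b$ contains $A$.
Given $b$, at most one $a\in A$ has this property, a contradiction.
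So the vertices consecutive with $s$ see nothing.

Thus no vertex of $L$ is consecutive with $x$, with $y$, or with another vertex of $L$.
In particular $x,y\notin L$, and
\[
|L|\leq\max\{0,\lceil(|S|-4)/2\rceil\}\leq\max\{0,\lfloor k/2\rfloor-2\}.
\]
Hence $|S|+|A|=|L|+|N(M)|\leq n$.
\end{subproof}

By Lemma \ref{lem:split}, $G[C-A]$ has a heavy component $D$.
Since $N(D)\subseteq S\cup A$, it meets $P$ by $(*)$, and so it is disjoint from the component $M$.
Let $p$ and $q$ be the first and last vertices of $P$ in $D\cup N(D)$.
They are distinct and lie in $N(D)$, hence in $\{x,y\}\cup A\subseteq N(M)$.
Rerouting $P$ between $p$ and $q$ through $D$ gives a link that avoids $M$.
By $(**)$, no vertex of $A$ lies strictly between $p$ and $q$ on $P$.
Rerouting through $M$ instead therefore gives a link that contains $A$ and avoids $D$.
By $(*)$, $D$ is not heavy, a contradiction.
\end{proof}

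\end{document}
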